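\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{comments}[theorem]{Comments}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\So}{\mathcal{S}_0}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}

\title[Multipliers for L\'evy-Khinchin-Schoenberg weights]
{A short proof of the multiplier theorem\\ for L\'evy-Khinchin-Schoenberg weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikolski and Verbitsky described the Fourier multipliers of $L^2(\T,w)$, for a
L\'evy-Khinchin-Schoenberg weight $w$, by a capacitary condition. We give a short,
self-contained proof of their theorem with the same constants, including spectral
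localization and the alternative governed by the integrability of $1/w$. Green
kernels, equilibrium potentials and the maximum principle are replaced by one
explicit test function, $\min(|x|^2/t,1)$. The same argument gives the strong
capacitary inequality with the best constant for discrete Besov-Dirichlet norms of
any exponent $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction: multipliers, capacities,\\ and spectral localization}

Let $m$ be normalized Lebesgue measure on the unit circle $\T$, and let $w\ge0$ be
a nonzero integrable function. A complex sequence $\lambda=(\lambda_j)_{j\in\Z}$ is
a \emph{Fourier multiplier} of $L^2(w)=L^2(\T,w\,dm)$ if the linear map
$$
T_\lambda\colon z^j\longmapsto\lambda_jz^j\qquad(j\in\Z)
$$
is bounded on the trigonometric polynomials in the norm of $L^2(w)$. We then write
$\lambda\in\Mult(L^2(w))$ and extend $T_\lambda$ by continuity. Each $\lambda_j$ is
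an eigenvalue, so $\|\lambda\|_\infty\le\|T_\lambda\|$. The \emph{Spectral
Localization Property} (SLP) is the assertion that
$\sigma(T_\lambda)=\operatorname{clos}\{\lambda_j:j\in\Z\}$ for every multiplier.

Nikolski and Verbitsky \cite{NV2014} found all the multipliers for the
\emph{L\'evy-Khinchin-Schoenberg} (LKS) weights
\begin{equation}\label{lks}
w(z)=\sum_{n\ge1}c_n|1-z^n|^2,\qquad c_n\ge0,\quad 0<\sum_{n\ge1}c_n<\infty .
\end{equation}
They are the bounded sequences for which
$$
\sum_{j\in J}\sum_{k\ne j}c_{|j-k|}|\lambda_j-\lambda_k|^2\le C_1\Capa(J)
\qquad\text{for all finite }J\subset\Z,
$$
where $\Capa$ is the capacity defined by the norm of $L^2(w)$ on Fourier
coefficients. They also proved that the SLP holds, and that the multiplier algebra
either contains all finitely supported sequences or is finite dimensional,
according as $1/w$ is integrable or not. Our purpose is to give a simpler proof of
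these results.

The substantial step is a discrete form of Maz'ya's strong capacitary inequality,
\begin{equation}\label{strong}
\int_0^\infty\Capa\bigl(\{j:|x_j|^2\ge t\}\bigr)\,dt\le4\|x\|^2 .
\end{equation}
For the classical Dirichlet integral, Maz'ya obtained it from the coarea formula
and Hardy's inequality; see \cite{Maz2011}. For norms defined by differences, the
proofs known to us follow one of two methods.

The first goes back to Hansson \cite{Han1979} and gives the constant $4$. One
constructs the equilibrium potential of each level set, shows that its charge is
positive, and estimates the mutual energies of these potentials. In \cite{NV2014}
this rests on the positivity of the Fourier coefficients of $w^{-1}$ and $w^{-1/2}$
and on the general theory of capacities. For Dirichlet forms see \cite{FOT2011},
Sec.~2.4. A compact version for graphs, still based on equilibrium potentials, is
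given by Schlichting and Slowik \cite{SS2019} and by Hua, M\"unch and Wang
\cite{HMW2024}, Sec.~3.

The second method, due to Maz'ya, tests the capacity with a linear cut-off between
two levels, and then sums over dyadic levels or integrates over all of them
\cite{Maz2005}, \cite{Maz2011}. It has been carried out on graphs by Das, Keller
and Pinchover \cite{DKP2024} and by Hua and Wang \cite{HW2025}. It is elementary,
but gives a larger constant.

We keep from the second method the idea of testing with a function of $|x|$, and
choose the function $\min(|x|^2/t,1)$. Then \eqref{strong}, \emph{with the
constant} $4$, follows from Cauchy's inequality and the integral
$$
\int_{s^2}^\infty\Bigl(\frac{2s}{t}\Bigr)^2dt=4 .
$$
There is no extremal problem to solve and no decomposition into layers. We are not
aware of an earlier proof of \eqref{strong} along these lines. The passage from
multipliers to an embedding inequality is the one used in \cite{NV2014}; it is
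short, and we include its proof.

In Section 2 we prove \eqref{strong} and the embedding theorem that it implies. In
Section 3 we deduce the multiplier theorem (Theorem \ref{main}). No result from the
works cited is assumed. Section 4, which is not needed for the multiplier theorem,
treats exponents $p\ne2$ and shows that the constants are optimal.

\section{A capacitary inequality for Besov-Dirichlet norms}

Let $(c_{j,k})_{j,k\in\Z}$ be a symmetric matrix with nonnegative entries and
finite row sums. On the space $\So$ of finitely supported complex sequences,
consider the \emph{Besov-Dirichlet} seminorm given by
\begin{equation}\label{norm}
\|x\|^2=\frac12\sum_{j,k}c_{j,k}|x_j-x_k|^2 .
\end{equation}
The \emph{capacity} of a finite set $J\subset\Z$ is
$$
\Capa(J)=\inf\bigl\{\|x\|^2:\ x\in\So,\ x_j\ge1\text{ for }j\in J\bigr\}.
$$
The least constant in an inequality is understood to be $\infty$ if no finite
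constant exists.

\begin{theorem}\label{emb}
Let $\nu_j\ge0$, $j\in\Z$, and let $C$ and $C_1$ be the least nonnegative constants
in the inequalities
\begin{align}
\sum_j\nu_j|x_j|^2&\le C\|x\|^2, && x\in\So,\label{E}\\
\sum_{j\in J}\nu_j&\le C_1\Capa(J), && J\subset\Z\text{ finite}.\label{K}
\end{align}
Then $C_1\le C\le4C_1$.
\end{theorem}

We first establish inequality \eqref{strong}.

\begin{lemma}\label{key}
Let $x\in\So$ and $N_t=\{j:|x_j|^2\ge t\}$, $t>0$. Then
$$
\int_0^\infty\Capa(N_t)\,dt\le4\|x\|^2 .
$$
\end{lemma}

\begin{proof}
Put $\Phi_t(s)=\min(s^2/t,1)$ for $s\ge0$. Its derivative in $s$ satisfies
\begin{equation}\label{four}
\int_0^\infty\Phi_t'(s)^2\,dt=\int_{s^2}^\infty\frac{4s^2}{t^2}\,dt=4
\qquad(s>0).
\end{equation}
Hence, by Cauchy's inequality, for $0\le a\le b$,
$$
\int_0^\infty|\Phi_t(b)-\Phi_t(a)|^2\,dt
\le(b-a)\int_a^b\!\!\int_0^\infty\Phi_t'(s)^2\,dt\,ds=4(b-a)^2 .
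$$
The sequence $(\Phi_t(|x_j|))_{j\in\Z}$ belongs to $\So$ and equals $1$ on $N_t$.
Since $\bigl||x_j|-|x_k|\bigr|\le|x_j-x_k|$, we get
\[
\int_0^\infty\Capa(N_t)\,dt
\le\frac12\sum_{j,k}c_{j,k}\int_0^\infty
\bigl|\Phi_t(|x_j|)-\Phi_t(|x_k|)\bigr|^2dt\le4\|x\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{emb}]
Applying \eqref{E} to the sequences with $x_j\ge1$ on $J$ gives $C_1\le C$.
Conversely, if $C_1<\infty$, then by Lemma \ref{key},
\[
\sum_j\nu_j|x_j|^2=\int_0^\infty\sum_{j\in N_t}\nu_j\,dt
\le C_1\int_0^\infty\Capa(N_t)\,dt\le4C_1\|x\|^2 .\qedhere
\]
\end{proof}

\begin{remark}
To see why the square is the right power, try $\min(s^2/t,1)^\gamma$. For
$\gamma>1/2$ the integral in \eqref{four} becomes $4\gamma^2/(2\gamma-1)$, which is
smallest at $\gamma=1$. For the ordinary truncation, $\gamma=1/2$, it diverges.
This is why a linear cut-off needs a second level.
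\end{remark}

\section{Multipliers for LKS weights}

Let $w$ be given by \eqref{lks}. It is continuous, since the series converges
uniformly. Set $c_0=0$ and $c_{j,k}=c_{|j-k|}$. For $x\in\So$ and $f=\sum_jx_jz^j$,
Parseval's identity gives
\begin{equation}\label{parseval}
\|f\|_{L^2(w)}^2=\sum_{n\ge1}c_n\int_\T|f-z^nf|^2dm
=\sum_{n\ge1}c_n\sum_j|x_j-x_{j-n}|^2=\|x\|^2 .
\end{equation}
Thus we are in the setting of Section 2, and $T_\lambda$ acts by
$x\mapsto\lambda x=(\lambda_jx_j)$. Put
$$
\nu_j(\lambda)=\sum_kc_{|j-k|}|\lambda_j-\lambda_k|^2,\qquad j\in\Z .
$$
For $\lambda\in l^\infty(\Z)$, denote by $C(\lambda)$ and $C_1(\lambda)$ the least
constants in the embedding inequality \eqref{E} and in the capacitary inequality
\eqref{K} with $\nu_j=\nu_j(\lambda)$.

\begin{theorem}[Nikolski and Verbitsky]\label{main}
Let $w$ be an {\rm LKS} weight.

\smallskip\noindent
{\bf(1)} For a complex sequence $\lambda$, the following are equivalent:
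\begin{itemize}
\item[(a)] $\lambda\in\Mult(L^2(w))$;
\item[(b)] $\lambda\in l^\infty(\Z)$ and $C(\lambda)<\infty$;
\item[(c)] $\lambda\in l^\infty(\Z)$ and $C_1(\lambda)<\infty$.
\end{itemize}
When they hold, $C_1(\lambda)\le C(\lambda)\le4C_1(\lambda)$ and
\begin{equation}\label{twosided}
\Bigl|\,\|T_\lambda\|-\sqrt{C(\lambda)/2}\,\Bigr|\le\|\lambda\|_\infty .
\end{equation}

\smallskip\noindent
{\bf(2)} The {\rm SLP} holds. If $\lambda$ is a multiplier and
$\delta=\inf_j|\lambda_j|>0$, then $1/\lambda$ is a multiplier, and
$$
\|T_{1/\lambda}\|\le\delta^{-2}\bigl(\|T_\lambda\|+\|\lambda\|_\infty\bigr)
+\delta^{-1}.
$$

\smallskip\noindent
{\bf(3)} If $1/w\in L^1(\T)$, then $\So\subset\Mult(L^2(w))$. If
$1/w\notin L^1(\T)$, then the multipliers are exactly the $d$-periodic sequences,
where $d=\gcd\{n:c_n>0\}$, and so $\dim\Mult(L^2(w))=d$.
\end{theorem}

\begin{proof}
(1) Multipliers are bounded sequences, so we may assume $\lambda\in l^\infty(\Z)$.
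Write
$$
\lambda_jx_j-\lambda_kx_k=(\lambda_j-\lambda_k)x_j+\lambda_k(x_j-x_k).
$$
The triangle inequality in $l^2(\Z^2)$ with the weight $c_{j,k}/2$ gives
$$
\biggl|\,\|\lambda x\|-\Bigl(\frac12\sum_j\nu_j(\lambda)|x_j|^2\Bigr)^{1/2}\biggr|
\le\|\lambda\|_\infty\|x\|,\qquad x\in\So .
$$
This proves (a)$\Leftrightarrow$(b) and \eqref{twosided}. The rest is Theorem
\ref{emb}.

\smallskip
(2) We have $|1/\lambda_j-1/\lambda_k|\le\delta^{-2}|\lambda_j-\lambda_k|$, so
$C(1/\lambda)\le\delta^{-4}C(\lambda)$. By (1), $1/\lambda$ is a multiplier, and
the norm estimate follows by applying \eqref{twosided} to $1/\lambda$ and to
$\lambda$. Replacing $\lambda$ by $\lambda-\zeta$, we see that $T_\lambda-\zeta I$
is invertible whenever $\zeta\notin\operatorname{clos}\{\lambda_j\}$. Since the
spectrum is closed and contains every $\lambda_j$, the SLP follows.

\smallskip
(3) If $1/w\in L^1(\T)$, then
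$|\hat f(j)|^2\le\|1/w\|_{L^1}\|f\|^2_{L^2(w)}$ by Cauchy's inequality. Hence
$T_\lambda f=\sum_j\lambda_j\hat f(j)z^j$ is a bounded operator for every
$\lambda\in\So$.

Suppose that $1/w\notin L^1(\T)$, and let $\lambda$ be a multiplier. Fix $j\in\Z$.
By (b) and \eqref{parseval},
$$
\nu_j(\lambda)\,|\hat f(j)|^2\le C(\lambda)\int_\T|f|^2w\,dm
$$
for trigonometric polynomials $f$, and hence, by uniform approximation, for all
continuous $f$. Take $f=z^j/(w+\varepsilon)$ with $\varepsilon>0$, and put
$I_\varepsilon=\int_\T(w+\varepsilon)^{-1}dm$. Then $\hat f(j)=I_\varepsilon$ and
$\int_\T|f|^2w\,dm\le I_\varepsilon$, so that
$$
\nu_j(\lambda)\le C(\lambda)/I_\varepsilon\longrightarrow0
\qquad(\varepsilon\to0).
$$
Thus $\nu_j(\lambda)=0$ for all $j$, which means that every $n$ with $c_n>0$ is a
period of $\lambda$. The periods form a subgroup of $\Z$, so $d$ is a period.
Conversely, a $d$-periodic sequence is bounded and has $\nu_j(\lambda)=0$ for all
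$j$, so it satisfies (b).
\end{proof}

\begin{comments}
{\bf(1)} In \cite{NV2014}, Sec.~4, it is assumed that $1/w\in L^1(\T)$, and both
the capacity and the embedding inequality are formulated on the space $D$ of all
Fourier coefficient sequences of functions in $L^2(w)$. This changes neither the
capacities of finite sets nor the constants. Indeed, $\So$ is dense in $D$, and the
coordinate functionals are continuous on $D$ by the first inequality in the proof
of (3). So \eqref{E} extends to $D$ by Fatou's lemma. Further, let $x\in D$ satisfy
$x_j\ge1$ on a finite set $J$, and let $x^{(n)}\in\So$ tend to $x$. If we replace
$x^{(n)}_j$ by $x_j$ for $j\in J$, the new sequences still tend to $x$, and they
are admissible in our definition of $\Capa(J)$.

\smallskip\noindent
{\bf(2)} Theorems \ref{emb} and \ref{main} therefore contain Theorems 3.4 and 4.3
of \cite{NV2014}, together with the bound for inverses that Lemma 2.2 of that paper
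gives for LKS weights. Our Lemma \ref{key} becomes their Lemma 4.4 after the
substitution $t\mapsto t^2$. Their supplementary results, on non-capacitary
criteria, on pairs of spaces and on weights outside the LKS class, are not
considered here.

\smallskip\noindent
{\bf(3)} Identity \eqref{parseval}, the product rule in part (1) and the deduction
of part (2) follow \cite{NV2014}. The test function in part (3) comes from the
standard proof of Kolmogorov's criterion, by which $(z^j)$ is minimal in $L^2(w)$
exactly when $1/w\in L^1(\T)$.
\end{comments}

\section{Besov-Dirichlet norms with other exponents}

The equilibrium potential proof of \eqref{strong} uses the inner product. The proof
of Lemma \ref{key} does not, and it extends to the spaces with exponent
$1<p<\infty$ introduced in \cite{NV2014}, Sec.~2. For a matrix as in Section 2, put
$$
\|x\|_p^p=\frac12\sum_{j,k}c_{j,k}|x_j-x_k|^p,\qquad q=\frac p{p-1},\qquad
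A_p=(p-1)q^p=\frac{p^p}{(p-1)^{p-1}} .
$$
Define $\Capa_p$ as before, with $\|x\|_p^p$ in place of $\|x\|^2$.

\begin{theorem}\label{pthm}
For $1<p<\infty$ and $x\in\So$,
$$
\int_0^\infty\Capa_p\bigl(\{j:|x_j|^p\ge t\}\bigr)\,dt\le A_p\|x\|_p^p .
$$
Consequently, for $\nu_j\ge0$, the least constants in
$$
\sum_j\nu_j|x_j|^p\le C\|x\|_p^p\quad(x\in\So),\qquad
\sum_{j\in J}\nu_j\le C_1\Capa_p(J)\quad(J\text{ finite})
$$
satisfy $C_1\le C\le A_pC_1$.
\end{theorem}

\begin{proof}
Take $\Phi_t(s)=\min(s^p/t,1)^{1/(p-1)}$. Since $p(q-1)=q$, for $s>0$ we have
$$
\int_0^\infty\Phi_t'(s)^p\,dt=q^ps^q\int_{s^p}^\infty t^{-q}\,dt
=\frac{q^p}{q-1}=A_p .
$$
By H\"older's inequality,
$\int_0^\infty|\Phi_t(b)-\Phi_t(a)|^pdt\le A_p|b-a|^p$ for $a,b\ge0$. Put
$a=|x_j|$ and $b=|x_k|$, multiply by $c_{j,k}/2$, and sum. This gives the first
assertion, because $(\Phi_t(|x_j|))_j$ belongs to $\So$ and equals $1$ where
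$|x_j|^p\ge t$. The second follows as in the proof of Theorem \ref{emb}.
\end{proof}

\begin{example}
\emph{In the class of all matrices $(c_{j,k})$, the constant $A_p$ cannot be
decreased; in particular, neither can $A_2=4$.} We discretize the usual extremal
example for Hardy's inequality. Fix $0<r<1$, set
$$
c_{k,k+1}=c_{k+1,k}=\nu_k=r^{-k(p-1)},\qquad k\in\Z,
$$
and let all other entries vanish. Let $J$ be a finite set with largest element $n$.
For $x\in\So$, H\"older's inequality gives
$$
|x_n|^p\le\Bigl(\sum_{k\ge n}|x_k-x_{k+1}|\Bigr)^p
\le\Bigl(\frac{r^n}{1-r}\Bigr)^{p-1}\|x\|_p^p .
$$
Hence $\Capa_p(J)\ge(1-r)^{p-1}\nu_n$, whereas
$\sum_{j\in J}\nu_j\le\nu_n/(1-r^{p-1})$. Therefore
$1/C_1\ge(1-r)^{p-1}(1-r^{p-1})$.

Now let $x_k=r^{k/q}$ for $1\le k\le N$, and $x_k=0$ otherwise. Then
$\sum_k\nu_k|x_k|^p=N$ and $\|x\|_p^p\le N(1-r^{1/q})^p+2$. Letting $N\to\infty$,
we get $C\ge(1-r^{1/q})^{-p}$, and so
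$$
\frac C{C_1}\ge\frac{(1-r)^{p-1}(1-r^{p-1})}{(1-r^{1/q})^p}
\longrightarrow(p-1)q^p=A_p\qquad(r\to1).
$$
\end{example}

\begin{remark}
The number $A_p$ is Maz'ya's constant for $\int|\nabla u|^p$; see \cite{Maz2011}.
The proof of Theorem \ref{pthm} works on any countable index set. It also works for
sequences required to vanish outside a given subset, since $\Phi_t(|x|)$ has the
same support as $x$. In the isocapacitary estimate of \cite{HW2025} for the first
Dirichlet eigenvalue of the $p$-Laplacian on a graph, it thus replaces a constant
larger than $2^pp\log4$ by $A_p<ep$.
\end{remark}

\end{document}
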